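\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\def\ve{\varepsilon}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\cC{\mathcal C}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\cD{\mathcal D}
\def\les{\lessapprox}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Uniform density for generic diagonal forms]{Uniform density of the values of generic diagonal ternary forms without the Lindel\"of hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $\alpha_2>0$. Bourgain showed under the Lindel\"of hypothesis that, for almost all $\alpha_3$, the values of $x_1^2+\alpha_2x_2^2-\alpha_3x_3^2$ at integer points of size at most $N$ are $\delta$-dense in $[-A,A]$ when $A\delta^{-2}\le N^{1-\ve}$. We prove this unconditionally for $\delta\ge N^{-8/21+\ve}$, and we derive the whole range from Vojta's height inequality. We also obtain, unconditionally, the optimal rate of approximation at almost every target.
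\end{abstract}
\maketitle

\section{Introduction}

By Margulis' solution of the Oppenheim conjecture \cite{M}, a nondegenerate indefinite ternary form $Q$ takes a dense set of values on $\Z^3$ unless it is proportional to a rational form. The quantitative problem is to decide for which $A,\delta,N$ one has
\begin{equation}\label{dense}
\max_{|\xi|\le A}\ \min_{x\in\Z^3,\ 0<|x|<N}|Q(x)-\xi|<\delta .
\end{equation}
For individual forms satisfying a Diophantine condition, logarithmic rates were found in \cite{LM} and small polynomial rates in \cite{LMWY}. Bourgain \cite{B} studied the one-parameter families
\begin{equation}\label{form}
Q(x)=x_1^2+\alpha_2x_2^2-\alpha_3x_3^2,\qquad \alpha_2>0\text{ fixed},\quad \alpha_3\in[\tfrac12,1].
\end{equation}
For almost all $\alpha_3$ he proved \eqref{dense} unconditionally in the range
\begin{equation}\label{old}
A^3\delta^{-11/2}\le N^{1-\ve}\qquad(A\ge1),
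\end{equation}
and under the Lindel\"of hypothesis in the much larger range
\begin{equation}\label{range}
A\delta^{-2}\le N^{1-\ve}.
\end{equation}
Our aim is to reach \eqref{range} without the Lindel\"of hypothesis.

\begin{thm}
Fix any $\alpha_2>0$. For almost all $\alpha_3\in[\frac12,1]$ the following holds for every $\ve>0$, all sufficiently large $N$, and all $0<\delta\le1$, $A\ge\delta$.
\begin{itemize}
\item[(i)] Given Vojta's inequality, in the form {\rm (V)} of \S3, \eqref{dense} holds throughout the range \eqref{range}.
\item[(ii)] Unconditionally, \eqref{dense} holds provided
\[
A\delta^{-2}\le N^{1-\ve}\quad\text{and}\quad \delta\ge N^{-\frac8{21}+\ve}.
\]
\item[(iii)] Unconditionally, for almost every $\xi\in\R$,
\[
\min_{x\in\Z^3,\ 0<|x|<N}|Q(x)-\xi|\ll_{Q,\xi,\ve}N^{-1+\ve}.
\]
\end{itemize}
\end{thm}

The range in (ii) contains \eqref{old}. For slowly decreasing $\delta$ it allows $A=N^{1-\ve}$ in place of $N^{1/3-\ve}$, and for bounded $A$ it raises the exponent of $\delta$ from $\frac2{11}$ to $\frac8{21}$. The exponent in (iii) is optimal, since the pairs $(\alpha_3,\xi)$ with $|\xi|\le A$ for which $|Q(x)-\xi|<\delta$ has a solution $|x|<N$ have measure $O_A(\delta N)$.

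A proof of Vojta's inequality has recently been announced; see the account in \cite{X}. We have not checked that proof, so we keep (V) as an explicit hypothesis in (i). Parts (ii) and (iii) do not use it.

For the five-parameter family of all indefinite ternary forms, the range \eqref{range} is due to Ghosh and Kelmer \cite{GK}; see also \cite{KY}. That result says nothing about the null set \eqref{form}. Bourgain's method, which goes back to \cite{BBRR}, was extended to higher degree in \cite{S} and to inhomogeneous forms in \cite{GKu}.

The Theorem will be deduced from a statement at a single scale.

\begin{prop}
Fix $\alpha_2>0$ and $0<\eta<\frac1{10}$. There is $c>0$ such that the following holds for large $N$.
\begin{itemize}
\item[(i)] Given {\rm (V)}, outside a set of $\alpha_3$ of measure $O(N^{-c})$, \eqref{dense} holds for all $0<\delta\le1$, $A\ge\delta$ with $A\delta^{-2}\le N^{1-3\eta}$.
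\item[(ii)] The same is true unconditionally if we also require $\delta\ge N^{-8/21+3\eta}$.
\item[(iii)] Let $1\le A\le N^{2-\eta}$ and $0<\delta\le1$. The pairs $(\alpha_3,\xi)\in[\frac12,1]\times[-A,A]$ for which $|Q(x)-\xi|<\delta$ has no solution $0<|x|<N$ have measure
\[
\ll_\ve AN^\ve\big((\delta N)^{-1}+N^{-1/6}\big).
\]
\end{itemize}
\end{prop}

To obtain the Theorem, apply the Borel--Cantelli lemma along $N=2^j$, let $\eta$ and $\ve$ tend to zero through sequences, and in (iii) use Fubini's theorem.

We keep the Fourier set-up of \cite{B}. There each target $\xi$ is treated separately, which calls for bounds on a zeta sum at individual points. We average over $\xi$ first. This makes well separated values of $x_3$ orthogonal, so that only nearby pairs $x_3,x_3'$ remain (\S2). In \S3 we count these pairs by using (V) to linearize the problem. In \S\S4--5 we treat them by exponential sums. The main point there is that a partial sum of the Epstein zeta function cannot concentrate on few short intervals (Lemma \ref{nonconc}).

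\section{Averaging over the target}

Write $\alpha=\alpha_2$, $\beta=\alpha_3$ and $e(y)=e^{2\pi iy}$. From now on $\ve$ is arbitrarily small in terms of $\eta$, and $X\les Y$ means $X\ll N^{O(\ve)}Y$. \emph{Negligible} means $O_B(N^{-B})$ for every $B$. A \emph{bump function} is a smooth function whose support and derivatives are bounded uniformly in all parameters. We fix an even Schwartz function $\omega\ge0$ with $\omega\ge1$ on $[-1,1]$ and $\supp\widehat\omega\subset[-1,1]$.

For a finite family of reals $\lambda_i$, let $\cN(r)$ be the number of pairs with $|\lambda_i-\lambda_j|\le r$. We use the standard bounds
\begin{equation}\label{ls}
\cN(r')\ll\Big(1+\frac{r'}r\Big)\cN(r),\qquad
r\int_{|t|\le1/r}\Big|\sum_ic_ie(t\lambda_i)\Big|^2dt\ll\cN(r)\quad(|c_i|\le1).
\end{equation}
If all $c_i\ge0$, the left side of the second bound is conversely $\gg\sum_{|\lambda_i-\lambda_j|\le r}c_ic_j$.

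Put $\Lambda=\Z+i\sqrt\alpha\,\Z$ and $z=x_1+i\sqrt\alpha\,x_2$, so that $Q(x)=|z|^2-\beta x_3^2$. Let $w\ge0$ be a nonzero bump function supported in $\mathcal U=\{|z-e^{i\pi/4}|<\frac1{10}\}$. Thus $x_1,x_2\asymp N$ when $z\in N\mathcal U$. Let $v\ge0$ be a bump function supported in $[\frac18,3]$ and equal to $1$ on $[\frac14,2]$. We take $x_3=un$ with $P\le u<2P$ and $n\asymp M=N/P$, where
\[
P=N^{\eta/2}\ \text{ for (i)},\qquad P=1\ \text{ for (ii) and (iii)}.
\]
For $|\xi|\le2N^{2-\eta}$ set
\[
F(t,\xi)=\sum_{z\in\Lambda}w\Big(\frac zN\Big)e\big(t\log(|z|^2-\xi)\big),
\]
\[
Z(t)=\sum_nv\Big(\frac nM\Big)e(2t\log n),\qquad U(t)=\sum_{P\le u<2P}e(2t\log u).
\]
Let $\phi$ be a real even Schwartz function with $\widehat\phi=1$ on $[-1,1]$ and $\supp\widehat\phi\subset[-2,2]$. For $T=2^jT_0\le N^4$, where $T_0=N^{1/2}$ and $j\ge0$, define
\begin{align*}
\cR_T(\beta,\xi)&=\sum_{z,u,n}w\Big(\frac zN\Big)v\Big(\frac nM\Big)\,T\phi\Big(T\log\frac{|z|^2-\xi}{\beta u^2n^2}\Big)\\
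&=\int\widehat\phi\Big(\frac tT\Big)F(t,\xi)\overline{Z(t)U(t)}\,e(-t\log\beta)\,dt .
\end{align*}
If $\cR_T(\beta,\xi)\ge1$, there is an $x$ with $0<|x|\ll N$ and $|Q(x)-\xi|\le N^{2+\ve}/T$. The constant in $|x|\ll N$ is removed by replacing $N$ with $N/C$.

For $T=T_0$, Poisson summation shows that the sum over $n$ equals $\frac12Myv(y)+O(M/T_0)$, where $y=\sqrt{(|z|^2-\xi)/\beta}\,/(uM)\in[\frac14,2]$. Hence, uniformly in $\beta$ and $\xi$,
\begin{equation}\label{main}
\cR_{T_0}(\beta,\xi)\gg N^3 .
\end{equation}
It remains to bound $\cD_T=\cR_T-\cR_{T/2}$, which involves only $T/2\le|t|\le2T$. Let $U_T$ be the maximum of $|U|$ on this range. Choose bump functions $\rho,\chi\ge0$, with $\rho=1$ on $[-1,1]$ and supported in $[-2,2]$, and with $\chi=1$ on $\frac12\le|t|\le2$ and supported away from $0$. For $0<A\le N^{2-\eta}$ put
\[
I=\frac1A\iint\rho\Big(\frac\xi A\Big)\chi\Big(\frac tT\Big)|F(t,\xi)Z(t)|^2\,dt\,d\xi,\qquad H=1+\frac{AT}{N^2}.
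\]
Plancherel's theorem in $\log\beta$ gives
\begin{equation}\label{mean}
\frac1A\int_{-A}^A\int_{1/2}^1|\cD_T|^2\,d\beta\,d\xi\ll U_T^2I .
\end{equation}
The derivative $\partial_\xi F$ is $it/N^2$ times a sum of the same shape as $F$, whose real weight depends smoothly on $\xi/N^2$. All upper bounds below apply to both sums, and we let $I$ denote the larger of the two integrals. From $\sup_{[-A,A]}|f|^2\le\int_{-A}^A(|f|^2/A+2|ff'|)$ we get
\begin{equation}\label{sup}
\int_{1/2}^1\sup_{|\xi|\le A}|\cD_T|^2\,d\beta\ll HU_T^2I .
\end{equation}

\begin{lemma}\label{orth}
Let $L=N^\ve M/H$ and
\[
G_k(t)=\sum_nv\Big(\frac nM\Big)v\Big(\frac{n+k}M\Big)e\Big(2t\log\frac{n+k}n\Big).
\]
Then
\begin{equation}\label{I1}
I\ll1+\sup_{|\xi|\le2A}\int_{t\asymp T}|F(t,\xi)|^2\Big(M+\Big|\sum_{1\le k\le L}G_k(t)\Big|\Big)dt .
\end{equation}
Also $I\ll1+T\mathcal P$, where $\mathcal P$ counts $z,z'\in\Lambda\cap N\mathcal U$ and $n,n'\asymp M$ with
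\begin{equation}\label{pairs}
|n-n'|\le L,\qquad\Big|\log\frac{|z|^2}{n^2}-\log\frac{|z'|^2}{n'^2}\Big|\le\frac{N^\ve}T .
\end{equation}
\end{lemma}

\begin{proof}
Expand $|F\overline Z|^2$. The term $(z,z',n,n')$ has phase $t(\Delta(\xi)-2\log(n/n'))$, where
\begin{equation}\label{Delta}
\Delta(\xi)=\log\frac{|z|^2-\xi}{|z'|^2-\xi},\qquad |\Delta'|\asymp\frac{|\Delta(0)|}{N^2},\qquad \Delta^{(j)}\ll_j\frac{|\Delta(0)|}{N^{2j}} .
\end{equation}
By integration by parts in $\xi$, the term is negligible unless $AT|\Delta(0)|\le N^{2+\ve/2}$. In that case $\Delta(0)\ll N^{\ve/2}/H$ and $\Delta(\xi)=\Delta(0)+O(N^{\ve/2}/T)$. The $t$-integral is then negligible unless $\Delta(0)-2\log(n/n')\ll N^{\ve/2}/T$. Since $H\ll T$, every term violating \eqref{pairs} is negligible. This proves the second assertion. Discarding only the terms with $|n-n'|>L$, and using the symmetry $t\mapsto-t$, gives the first.
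\end{proof}

As in \cite{B}, the inequality $|x_1^2-y_1^2+\alpha(x_2^2-y_2^2)|\ll1$ has $\les N^2$ solutions with $x_i,y_i\asymp N$. Indeed, either both differences of squares vanish, or both are nonzero and the divisor bound applies. By \eqref{ls},
\begin{equation}\label{F2}
\int_{t\asymp T}|F(t,\xi)|^2dt\les N^2(N^2+T).
\end{equation}

For parts (i) and (ii) we choose
\begin{equation}\label{choice}
\Theta=\max(1,T/N^2),\qquad A=A_T=N^{1-\eta}\Theta^{-2},
\end{equation}
and we shall prove that for some $c'=c'(\eta)>0$
\begin{equation}\label{goal}
HU_T^2I\ll N^{6-c'}\quad\text{if}\quad
\begin{cases}\Theta\le N^{1-2\eta}&\text{in case (i)},\\ \Theta\le N^{8/21-2\eta}&\text{in case (ii)}.\end{cases}
\end{equation}
This suffices. By \eqref{sup} and Chebyshev's inequality, outside a set of $\beta$ of measure $O(N^{-c'/2})$ we have $\sup_{|\xi|\le A_T}|\cD_T|\le N^{3-c'/5}$ for all these $T$. As $A_T$ is nonincreasing in $T$, \eqref{main} then gives $\cR_T\gg N^3$ for $|\xi|\le A_T$. Given $A,\delta$ as in the Proposition, take $T\asymp N^{2+\eta/2}/\delta$. This $T$ is allowed in \eqref{goal} and has $A_T\ge A$, so \eqref{dense} follows.

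Note for later use that, with the choice \eqref{choice},
\begin{equation}\label{HL}
H\asymp N^{1-\eta}/\Theta,\qquad L\asymp N^{\eta+\ve}\Theta/P\qquad\text{when }T\ge N^2 .
\end{equation}

\section{Proof of the proposition (i)}

We use the following case of Vojta's inequality \cite[Conjecture 3.4.3]{Vo}.

\medskip\noindent
(V) {\sl Let $X$ be a smooth projective variety over $\mathbb Q$ with canonical bundle $K$. Let $D$ be a reduced simple normal crossings divisor with Weil function $\lambda_D$ at the real place, let $\mathcal L$ be a big line bundle, and let $\ve>0$. Then $\lambda_D(a)+\hgt_K(a)\le\ve\hgt_{\mathcal L}(a)+O(1)$ for all $a\in X(\mathbb Q)$ outside a proper closed subset.}
\medskip

We first show that (V) produces short integral tangent vectors. This is in the spirit of Vojta's tautological conjecture and of Pasten's arithmetic derivatives \cite{P}.

\begin{lemma}\label{rigid}
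Assume {\rm (V)}. Let $g_i\in\Z[X_1,\dots,X_s]$ be finitely many polynomials, including the coordinates. Let $m\le s$ and $0<\ve<1$. Call $a\in\Z^s$ \emph{rigid} if there is no nonzero $h\in\Z^s$ with
\[
h_1=\dots=h_m=0,\qquad|\nabla g_i(a)\cdot h|\le|a|^\ve|g_i(a)|\quad\text{for all }i .
\]
Then the Zariski closure of the set of rigid points has dimension at most $(2m+1)/\ve$.
\end{lemma}

\begin{proof}
Suppose that a component $X$ has dimension $d>(2m+1)/\ve$. Rigid points are dense in $X$, so $X$ is geometrically irreducible. We shall find $h$ tangent to $X$, and may therefore ignore those $g_i$ which vanish on $X$.

Take a resolution $\pi:\widetilde X\to\overline X\subset\mathbb P^s$ on which the zeros and poles of the $g_i$ lie in a simple normal crossings divisor $D$. Fix an adelic metric on the canonical bundle $K$ of $\widetilde X$. In what follows $a$ is an integer point of $X$ outside a suitable proper closed subset. Let $\tau\in\bigwedge^d\Z^s$ be the wedge product of a basis of the lattice $T_aX\cap\Z^s$, and let $\tau^*\in K_a$ be dual to $\tau$.

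Let $Z_0=0$ be the hyperplane at infinity. For each wedge product $dX_S$ of $d$ coordinate differentials, $Z_0^{2d}\,dX_S$ is a global section of $K\otimes\pi^*\mathcal O(2d)$. Since $a$ is integral, it follows that $\|dX_S(a)\|_p\le C_p$ for every prime $p$, with $C_p=1$ for almost all $p$. As $\tau$ is primitive, some $dX_S(\tau)$ is a $p$-adic unit. Hence $\|\tau^*\|_p\le C_p$, and
\[
\hgt_K(a)=-\sum_{p\le\infty}\log\|\tau^*\|_p\ge-\log\|\tau^*\|_\infty-O(1).
\]
For each set $S$ of $d$ indices, $\psi_S=\bigwedge_{i\in S}d\log g_i$ is a global section of $K(D)$, so $\|\psi_S(a)\|_\infty\ll e^{\lambda_D(a)}$. By (V) with $\mathcal L=\pi^*\mathcal O(1)$,
\[
|\psi_S(\tau)|=\|\psi_S(a)\|_\infty/\|\tau^*\|_\infty\ll\exp\big(\lambda_D(a)+\hgt_K(a)\big)\ll|a| .
\]

Choose $S$ with $|\psi_S(\tau)|$ maximal. The maximum is nonzero because the coordinates are among the $g_i$. By Cramer's rule, every $d\log g_i$ is on $T_aX$ a linear combination of those with index in $S$, with coefficients at most $1$ in absolute value. So the convex body
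\[
\mathcal B=\{h\in T_aX\otimes\R:\ |d\log g_i(h)|\le1\text{ for all }i\}
\]
has volume $\gg|a|^{-1}$ relative to $T_aX\cap\Z^s$. Some translate of $\frac12|a|^\ve\mathcal B$ therefore contains $\gg|a|^{\ve d-1}$ lattice points. Their first $m$ coordinates take $O(|a|^{2m})$ values, so two of them agree in these coordinates if $|a|$ is large. Their difference shows that $a$ is not rigid. This contradicts the density of the rigid points.
\end{proof}

The next lemma bounds a nonlinear pair count by its linearization. Uniformity in the coefficients comes from passing to a high fibre power, an idea of Caporaso, Harris and Mazur \cite{CHM}.

\begin{lemma}\label{linear}
Assume {\rm (V)}, and let $C\ge1$. Let $f_1,\dots,f_4$ be real polynomials of degree at most $2$ on $\R^3$ with coefficients $O(N^C)$. Let $\cC\subset\Z^3$ be a set of points with $|x|\le N^C$ and $\max_i|f_i(x)|\le1$. Call $h\in\Z^3$ \emph{admissible at $x$} if $\max_i|\nabla f_i(x)\cdot h|\le N^\ve$, and let $\nu(x)$ be the number of such $h$. Then
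\[
|\cC|^2\ll_{C,\ve}\sum_{x\in\cC}\nu(x).
\]
\end{lemma}

\begin{proof}
We first show that $\cC_0=\{x\in\cC:\nu(x)=1\}$ has $O_{C,\ve}(1)$ elements. Round the coefficients of the $N^{3C}f_i$ to integers. This gives $b\in\Z^{40}$ and polynomials $q_i(b,x)$, where the $q_i$ are fixed polynomials in $(b,x)$. On $\cC$ we have $|q_i(b,x)|\le2N^{3C}$.

Put $\ve'=\ve/(10C)$ and fix an integer $k>81/\ve'$. Apply Lemma \ref{rigid}, with $m=40$ and $\ve'$, to points $a=(b,x^{(1)},\dots,x^{(k)})$. For the $g_i$ take the coordinates and all $q_i(b,x^{(l)})$. If $a\in\{b\}\times\cC^k$ is not rigid, then for some $l$ there is a nonzero $h\in\Z^3$ with
\[
|h|\le N^{C+\ve/2},\qquad|\nabla_xq_i(b,x^{(l)})\cdot h|\le N^{3C+\ve/2}\quad(1\le i\le4).
\]
Such an $h$ is admissible at $x^{(l)}$. Hence $\{b\}\times\cC_0^k$ consists of rigid points, and lies on a fixed variety of dimension at most $k-1$. By B\'ezout's theorem, this variety has $O(R^{k-1})$ points in any Cartesian grid whose sides have at most $R$ elements. Thus $|\cC_0|^k\ll|\cC_0|^{k-1}$, as required.

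Now let $p\le|\cC|$ be prime and let $\ell$ be a nonzero linear form on $\mathbb F_p^3$. Each level set of $\ell$ in $\Z^3$ is the image of $\Z^3$ under an injective integral affine map with coefficients $O(p)$. Apply the first step in these coordinates, with a larger $C$. We find a constant $C_0$ such that all but $C_0p$ points $x\in\cC$ have a nonzero admissible $h$ with $\ell(h)=0$.

For given $x$, the proportion of $\ell$ for which such an $h$ exists is at most $\nu(x)/p$. This is clear if no nonzero admissible $h$ is divisible by $p$. Otherwise the vectors $jh/p$, $1\le j\le p$, are admissible, so $\nu(x)\ge p$. Averaging over $\ell$ gives $|\cC|-C_0p\le p^{-1}\sum_x\nu(x)$. Take $p\asymp|\cC|$ with $C_0p\le|\cC|/2$. If $|\cC|$ is too small for this, the lemma follows from $\nu\ge1$.
\end{proof}

\begin{lemma}\label{count}
Assume {\rm (V)}. If $T=N^2\Theta$ and $1\le\Theta\le L\le M$, then $\mathcal P\les N^2ML/\Theta$.
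\end{lemma}

\begin{proof}
Divide the points $(z,n)$ into cells $\cC$ by restricting $n$ to an interval of length $L$ and $\log(|z|^2/n^2)$ to an interval of length $1/T$. Then $\mathcal P\les\sum|\cC|^2$. On each cell there are $n_0$ and $\beta_0\asymp P^2$ such that
\[
x_1/N,\qquad x_2/N,\qquad(n-n_0)/L,\qquad\Theta(|z|^2-\beta_0n^2)
\]
are $O(1)$. Apply Lemma \ref{linear} to constant multiples of these polynomials, and use $\beta_0n=|z|^2/n+O(1/(M\Theta))$. Dilating a symmetric convex body by $N^{O(\ve)}$ multiplies its number of lattice points by at most $N^{O(\ve)}$. Therefore $\mathcal P\les\sum_{z,n}\nu(z,n)$, where $\nu(z,n)$ counts the integer solutions of
\[
|h_1|,|h_2|\le N,\qquad|h_3|\le L,\qquad\big|x_1h_1+\alpha x_2h_2-|z|^2h_3/n\big|\le1/\Theta .
\]
Majorize each of the four conditions by $\omega$, write the last weight as a Fourier integral, and apply Poisson summation in $h$. This gives
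\[
\nu(z,n)\ll\frac{N^2L}\Theta\,\mes\Big\{|\theta|\le\Theta:\ \|\theta x_1\|,\|\theta\alpha x_2\|\le\frac1N,\ \Big\|\frac{\theta|z|^2}n\Big\|\le\frac1L\Big\}.
\]

Let $C$ be a large constant. The part $|\theta|\le C/N$ of this set has measure $O(N^{-2})$, by the condition on $\theta x_1$. It contributes $O(N^2ML/\Theta)$ to the sum over $z,n$.

Suppose $|\theta|>C/N$. The last condition says that $n$ divides a nonzero integer within $O(M/L)$ of $\theta|z|^2$. For given $\theta$ and $z$ this leaves $\les M/L$ values of $n$. Let $m_1,m_2$ be the integers nearest to $\theta x_1$ and $\theta\alpha x_2$. They are nonzero, they are $O(N\Theta)$, and $m_2x_1-\alpha m_1x_2=O(1)$. By the divisor bound there are $\les N^2\Theta$ such quadruples $(x_1,x_2,m_1,m_2)$. Each confines $\theta$ to an interval of length $O(N^{-2})$. So this part contributes
\[
\les\frac{N^2L}\Theta\cdot\frac ML\cdot N^2\Theta\cdot N^{-2}=N^2M.\qedhere
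\]
\end{proof}

We can now prove \eqref{goal} in case (i). If $T\le N^2$, then $H\le M$, and \eqref{I1}, \eqref{F2} and $G_k\ll M$ give $HI\les N^4M^2$. If $T\ge N^2$, then $\Theta\le L\le M$ by \eqref{HL}. Lemmas \ref{orth} and \ref{count} again give
\[
HI\les HT\cdot N^2ML/\Theta\les N^4M^2 .
\]
The power saving comes from the short factor $U$, as in \cite{MR}. Since $P=N^{\eta/2}$ and $N^{1/2}\le T\le N^3$, van der Corput's higher derivative test \cite[Chapter 8]{IK} gives $U_T\ll P^{1-c_1}$ with $c_1=c_1(\eta)>0$. Hence $HU_T^2I\les N^6P^{-2c_1}$. This proves (i).

\section{Large values estimates}

In the rest of the paper $P=1$ and $M=N$. In this section $T=N^2\Theta$ with $1\le\Theta\le N^{4/9}$.

We use the smooth form of van der Corput's $B$-process. Let $\Gamma\subset\R^d$ be a fixed lattice and $b$ a bump function. Let $f$ be a smooth real function whose gradient is a diffeomorphism near $\supp b$. For $\tau\gg X\ge1$, Poisson summation and stationary phase \cite[\S7.7]{H} give
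\begin{equation}\label{Bproc}
\sum_{y\in\Gamma+y_0}b\Big(\frac yX\Big)e\Big(\tau f\Big(\frac yX\Big)\Big)=\frac{X^d}{\tau^{d/2}}\sum_{m\in\Gamma^*}b_m(\tau)e\Big(\tau f^*\Big(\frac{mX}\tau\Big)\Big)+O_B(\tau^{-B}).
\end{equation}
Here $f^*(\mu)$ is the critical value of $f(y)+\mu\cdot y$. The weight $b_m$ vanishes unless the critical point lies in $\supp b$, and it has uniformly bounded derivatives in $\log\tau$. All this is uniform, and smooth, in further parameters ranging over a compact set. For $d=2$ we work in $\mathbb C$ with the pairing $\re(my)$, so that $\Lambda^*=\Z+i\alpha^{-1/2}\Z$.

Let $\Gamma=\Z$ or $\Lambda$, and let $h\in\Gamma$ with $0<|h|\le N^{1/2}$. For $t\asymp T$ consider
\[
S_h(t)=\sum_{y\in\Gamma+h/2}b\Big(\frac yN,\frac tT\Big)e\Big(2t\log\Big|\frac{y+h/2}{y-h/2}\Big|\Big),
\]
where $y/N$ is restricted by $b$ to $[\frac18,3]$ or $\mathcal U$ respectively. Put $V=\Theta|h|$ and $Y=NV$. The critical point is given by $y^2=2th/m+h^2/4$. Up to a negligible error, \eqref{Bproc} becomes
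\begin{equation}\label{dual}
S_h(t)=N^dY^{-d/2}\sum_{m\in\Gamma^*,\ |m|\asymp V}b_{h,m}(t/T)\,e\big(\re\varphi(t,hm)\big)
\end{equation}
with bump functions $b_{h,m}$. Here, writing $s=\sqrt{j/8t}$,
\begin{equation}\label{phase}
\varphi(t,j)=4t\big(s\sqrt{1+s^2}+\operatorname{arsinh}s\big)=\sqrt{8tj}+\frac{j^{3/2}}{6\sqrt{8t}}+O(t|s|^5).
\end{equation}
The branch is the one with $s\approx h/2y$, so $|s|\asymp|h|/N$. If $d=1$ and $h>0$, then $m>0$.

The first estimate is Heath-Brown's twelfth moment argument \cite{HB}, adapted to our weights.

\begin{lemma}\label{large}
Let $1\le L_1\le N^{1/2}$, $G=\sum_{L_1/2<k\le L_1}G_k$ and $E=\Theta L_1^3/N$. For $K\ge1$, the set $\{t\asymp T:|G(t)|\ge KN\}$ can be covered by $\les E^2K^{-2}$ intervals of length $N/L_1$.
\end{lemma}

\begin{proof}
Put $H_1=N/L_1$, $J=\Theta L_1^2$ and $Y=JH_1$, so that $E=J^2/Y=T/H_1^3$. Apply \eqref{dual} to each $G_k$, write the $b_{k,m}$ as Fourier integrals, and collect the terms with $km=j$. Up to a negligible error,
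\[
|G(t)|\le\frac N{\sqrt Y}\int_\R|D_y(t)|\frac{dy}{1+y^2},\qquad D_y(t)=\sum_{j\asymp J}c_y(j)e(\varphi(t,j)),
\]
where $|c_y(j)|\le N^{o(1)}$ and $\sum_j|c_y(j)|\ll J$. In particular $G\ll NE^{1/2}$, so we may assume $E\gg1$.

We have $\partial_t\varphi=4\operatorname{arsinh}\sqrt{j/8t}$. So if $|t-t'|=\lambda H_1$, the first and second derivatives in $j$ of $\varphi(t,j)-\varphi(t',j)$ have sizes $\lambda/J$ and $\lambda/J^2$. The first and second derivative tests give
\[
\sum_{j\asymp J}e\big(\varphi(t,j)-\varphi(t',j)\big)\ll J/\lambda+\lambda^{1/2}.
\]
Let $t_1,\dots,t_R$ be $H_1$-separated points of our set in an interval of length $T_1$. The Hal\'asz--Montgomery inequality yields
\[
\sum_r|D_y(t_r)|^2\le N^{o(1)}J\big(J+R(T_1/H_1)^{1/2}\big).
\]
By the Cauchy--Schwarz inequality in $y$,
\[
RK^2\le N^{o(1)}\big(E+R(T_1/H_1^3)^{1/2}\big).
\]
With $T_1=N^{-\ve}H_1^3$ we get $R\les EK^{-2}$. The range $t\asymp T$ is covered by $O(1+T/T_1)\les E$ such intervals.
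\end{proof}

To treat $F$ for irrational $\alpha$ we need a spacing bound. We prove it by a recursion through the $B$-process, of the kind used by Robert and Sargos \cite{RS}.

\begin{lemma}\label{spacing}
Let $\Gamma\in\{\Lambda,\Lambda^*\}$, $\gamma\in\{-1,\frac12\}$, $|\zeta|=1$ and $V\gg1$. For the numbers $\re\zeta(m/V)^\gamma$, where $m\in\Gamma$, $|m|\asymp V$ and any branches are allowed, we have $\cN(V^{-2})\ll_\ve V^{2+\ve}$ uniformly in $\zeta$.
\end{lemma}

\begin{proof}
Let $\kappa\in[0,2]$ be least such that $\cN(V^{-2})\le V^{2+\kappa+o(1)}$ for both $\Gamma$ and both $\gamma$, uniformly in $\zeta$, and for every choice of the constants in $|m|\asymp V$. By the Cauchy--Schwarz inequality we may restrict $m/V$ to one of $O(1)$ small discs and fix a branch there. Let $b\ge0$ be a bump function majorizing the indicator of this disc, and put $X=V^{2-\ve}$. Then
\[
\cN(V^{-2})\ll\frac1X\int_0^X|S(\tau)|^2d\tau,\qquad S(\tau)=\sum_{m\in\Gamma}b\Big(\frac mV\Big)e\big(\tau\re\zeta(m/V)^\gamma\big).
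\]
For $\tau\le c_2V$, with $c_2$ small, Poisson summation gives $S(\tau)\ll V^2/(1+\tau)$. This range contributes $O(V^{2+\ve})$.

For $\tau\asymp VV'$ with $1\ll V'\le V^{1-\ve}$, \eqref{Bproc} gives
\[
S(\tau)=\frac V{V'}\sum_{l\in\Gamma^*,\ |l|\asymp V'}b_l\Big(\frac\tau{VV'}\Big)e\big(\sigma\re\zeta'(l/V')^{\gamma'}\big)+O(1).
\]
Here $\gamma'=\gamma/(\gamma-1)\in\{\frac12,-1\}$, $|\zeta'|=1$ and $\sigma=c_\gamma\tau^{1-\gamma'}(VV')^{\gamma'}$. Remove the $b_l$ by Fourier inversion, take $\sigma$ as the variable of integration, and apply \eqref{ls}. Since $1/(VV')\le V'^{-2}$, this range contributes at most
\[
\frac1X\Big(\frac V{V'}\Big)^2VV'\cdot V'^{2+\kappa}V^{o(1)}\le V^{2+(1-\ve)\kappa+o(1)}.
\]
Summing over dyadic $V'$ gives $\kappa\le\max(\ve,(1-\ve)\kappa)$ for every small $\ve$. Hence $\kappa=0$.
\end{proof}

The next lemma is an analogue for $F$ of Iwaniec's bound for the fourth moment of $\zeta$ over short intervals \cite{I}. The differencing step is Titchmarsh's \cite{T}. The gain over his pointwise bound, which is the one used in \cite{B}, comes from square root cancellation in the differenced sums on average over $t$.

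\begin{lemma}\label{nonconc}
Let $N^{2/3}\le W\le N$ and $|\xi|\ll W/\Theta$. If $\mathcal E\subset\{t\asymp T\}$ is a union of $R$ intervals of length $W$, then
\[
\int_{\mathcal E}|F(t,\xi)|^2dt\les TN^2\Big(\frac{RW^2}T+\Big(\frac R{\Theta W}\Big)^{1/2}\Big).
\]
\end{lemma}

\begin{proof}
For $l\in\Z$, let $F_l$ be the sum $F$ with an extra factor $(z/|z|)^l$. By positivity and Poisson summation in $l$,
\begin{align*}
\int_{|t'-t|\le W}|F(t',\xi)|^2dt'&\le\sum_l\omega\Big(\frac lW\Big)\int\omega\Big(\frac{t'-t}W\Big)|F_l(t',\xi)|^2dt'\\
&=W^2\sum_{z,z'}w\Big(\frac zN\Big)w\Big(\frac{z'}N\Big)\widehat\omega\big(W\Delta(\xi)\big)\,\widehat\omega\Big(\frac W{2\pi}\arg\frac z{z'}\Big)e\big(t\Delta(\xi)\big),
\end{align*}
with $\Delta$ as in \eqref{Delta}. Only $h=z-z'\ll N/W$ occurs. Put $y=(z+z')/2$. For fixed $h$, both factors $\widehat\omega$ have bounded derivatives in $y/N$. The factor $e(t(\Delta(\xi)-\Delta(0)))$ has bounded derivatives in $y/N$ and $t/T$, because $\Theta|\xi|\ll W$. So the terms with a given $h\ne0$ form a sum $S_h(t)$. Integrating over $t\in\mathcal E$ gives
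\[
\int_{\mathcal E}|F|^2\ll RW^2N^2+W\sum_{0<|h|\ll N/W}\int_{\mathcal E}|S_h| .
\]
By the Cauchy--Schwarz inequality it now suffices to prove
\begin{equation}\label{Sh}
\int_{t\asymp T}|S_h(t)|^2dt\les TN^2\qquad(0<|h|\ll N^{1/3}).
\end{equation}

Use \eqref{dual}. The remainder in \eqref{phase} is $O(TN^{-10/3})=O(1)$, as are its derivatives in $t/T$, so it can be absorbed in $b_{h,m}$. With $\sigma=\sqrt{t/T}$ the phase becomes $a_m\sigma+a'_m/\sigma$, where
\[
a_m=\sqrt8\,Y\re\zeta(m/V)^{1/2},\qquad\zeta^2=h/|h|,\qquad a'_m\ll T(|h|/N)^3\ll\Theta .
\]
Expand the square, and write $a=a_m-a_{m'}$ and $a'=a'_m-a'_{m'}$. The $\sigma$-integral is $O((1+|a|)^{-1/2})$. This follows from the first derivative test if $|a'|$ is at most a small multiple of $|a|$, and from the second derivative test otherwise. If $|a|\ge C\Theta$ with $C$ large, two integrations by parts give $O(|a|^{-2})$.

By Lemma \ref{spacing} and \eqref{ls}, the number of pairs with $|a|\le\lambda$ is $\les V^2(1+\lambda V^2/Y)$, and $V^2/Y\ll\Theta N^{-2/3}$. Summing over dyadic $\lambda\ge1$, we bound the left side of \eqref{Sh} by
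\[
\les T\,\frac{N^4}{Y^2}\,V^2\big(1+\Theta^{3/2}N^{-2/3}\big)\ll TN^2.\qedhere
\]
\end{proof}

\section{Proof of the proposition (ii) and (iii)}

We begin with a bound valid for all $T\ge T_0$ and $1\le A\le N^{2-\eta}$. The $j$-th derivative of the phase of $G_k$ has size $(Tk/N)N^{-j}$. For $k\le L$ we have $Tk/N\le N^\ve T/H\le N^{2+\ve}$. Apply the first derivative test when $Tk/N$ is below a small multiple of $N$, and the third derivative test otherwise. This gives $G_k\les N^2/(Tk)+N^{5/6}$. By \eqref{I1} and \eqref{F2},
\begin{equation}\label{easy}
I\les N^2(N^2+T)\Big(N+\frac{N^2}T+\frac{N^{11/6}}H\Big).
\end{equation}

Since $H\ge1+T/N^2$ and $T\ge N^{1/2}$, it follows that $I\les TN^3+N^{35/6}$. For (iii) we may assume $\delta\ge1/N$. Take $T\asymp N^{2+2\ve}/\delta$ and sum \eqref{mean} over the dyadic pieces to get
\[
\frac1A\int_{-A}^A\int_{1/2}^1|\cR_T-\cR_{T_0}|^2\,d\beta\,d\xi\les N^6\big((\delta N)^{-1}+N^{-1/6}\big).
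\]
Together with \eqref{main} and Chebyshev's inequality, this proves (iii).

It remains to prove \eqref{goal} in case (ii), with $A$ as in \eqref{choice}. If $T\le N^2$, then $H\ll N^{1-\eta}$ and $H/T\ll N^{-1/2}$, so \eqref{easy} gives $HI\les N^{6-\eta}$.

Let $T=N^2\Theta$ with $1\le\Theta\le N^{8/21-2\eta}$. By \eqref{HL} we have $\Theta\le L\le N^{8/21}$, and it suffices to show $I\les TN^3$. Split the sum over $k$ in \eqref{I1} into dyadic blocks $G$ as in Lemma \ref{large}, with $L_1\le L$. By \eqref{F2}, the diagonal term and the set where $|G|\le N$ contribute $\les TN^3$.

Now consider the set where $KN\le|G|<2KN$, with $K\ge1$ dyadic. Put
\[
W=\max(N^{2/3},N/L_1,H).
\]
Then $|\xi|\le2A\ll W/\Theta$. Also $W\les\max(N^{2/3},N/L_1)$, because $H=N^{1+\ve}/L$. By Lemmas \ref{large} and \ref{nonconc}, this set contributes
\begin{equation}\label{last}
\les KN\cdot TN^2\Big(\frac{E^2W^2}{K^2T}+\frac E{K(\Theta W)^{1/2}}\Big).
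\end{equation}
Since $L^7\le N^{8/3}$, we have
\[
E^2=\Theta^2L_1^6N^{-2}\le\Theta L^7N^{-2}\le\Theta N^{2/3}.
\]
Hence $E^2\le\Theta W$ and $E^2N^{4/3}\le T$. Moreover $E^2(N/L_1)^2=\Theta^2L_1^4\le\Theta L^5\le T$. Thus \eqref{last} is $\les TN^3$. Summing over $K$ and $L_1$ gives $HI\les N^{6-\eta}$, which proves (ii).

\section{Further comment: what remains open}

The exponent $\frac8{21}$ is the point at which the number of intervals produced by Lemma \ref{large} equals the number that Lemma \ref{nonconc} can absorb. We do not know how to cover the rest of \eqref{range} without (V) or the Lindel\"of hypothesis.

The range \eqref{range} is the limit of the second moment method, since the diagonal terms of $I$ already have size $TN^3$ when $P=1$. A random model suggests that \eqref{dense} holds for almost all $\alpha_3$ with $\delta=N^{-1+\ve}$ and $A=N^{2-\ve}$. Part (iii) of the Proposition establishes this apart from a proportion $N^{-c}$ of the targets. We have not proved it for all targets.

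\end{document}
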